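\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\Pc}{{\mathcal P}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\Gc}{{\mathcal G}}
\newcommand{\Sch}{{\mathfrak S}}
\newcommand{\dd}{{\mathfrak d}}
\newcommand{\bb}{{\mathbf b}}
\newcommand{\cc}{{\mathbf c}}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\imag}{Im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\area}{area}

\begin{document}

\title[A heat kernel proof of the gluing formula]
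{A heat kernel proof of the gluing formula for determinants of Dolbeault laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Wentworth's gluing formula for zeta regularized determinants of Dolbeault laplacians on Riemann surfaces. The inverse of the Neumann jump operator is a Laplace transform of the real parts of heat kernels of the uncut surface, and an elementary estimate compares these with a flat model in trace norm. No symbol calculus and no earlier gluing theorem is used. The zero modes are handled by one determinant identity.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed Riemann surface with a conformal metric, and let $L\to M$ be a hermitian holomorphic line bundle. Write $D_L$ for the Dolbeault laplacian $2\dbar_L^\ast\dbar_L$, acting on the real vector space underlying the sections of $L$, and $\Det^\ast D_L$ for the zeta regularized product of its nonzero eigenvalues. Wentworth \cite{W} found how this determinant factors when $M$ is cut open along curves. The purpose of this paper is to give a simpler proof of his formula.

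Fix a finite union $\Gamma\subset M$ of disjoint smooth oriented simple closed curves, not necessarily separating. Let $M_\Gamma$ be the cut surface, and let $\delta_\Gamma$ take the difference of the boundary values on the two sides of $\Gamma$. A trivialization of $L$ near $\Gamma$, called a \emph{framing}, splits the boundary value of a section $\Phi$ into real and imaginary parts $\Phi'$, $\Phi''$. The \emph{Alvarez boundary conditions}, named after \cite{A}, require the imaginary parts of $\Phi$ and $\dbar_L\Phi$ to vanish. They define an operator $D_L^A$ on $M_\Gamma$, which is compared with $D_L$ through a Neumann jump operator $\N_\Gamma$ on $\Gamma$. This operator has order zero, and its determinant is defined as in \cite{FG} by means of an auxiliary operator $Q$. The definitions are recalled in Sections \ref{sec:bvp} and \ref{sec:fact}.

\begin{theorem}[{\cite[Theorem 1.1]{W}}]\label{thm:main}
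Suppose that the framing is generic, i.e.\ no nonzero element of $\ker D_L$ is real along $\Gamma$. Let $\{\Phi_i\}$ and $\{\Phi_i^A\}$ be bases of $\ker D_L$ and $\ker D_L^A$. Then for every positive self-adjoint elliptic pseudo-differential operator $Q$ of order one on $\Gamma$,
$$
\left[\frac{\Det^\ast D_L}{\det(\Phi_i,\Phi_j)}\right]_M
=c_Q\left[\frac{\Det^\ast D_L^A}{\det(\Phi_i^A,\Phi_j^A)}\right]_{M_\Gamma}
\frac{\det(\delta_\Gamma\Phi_i^A,\delta_\Gamma\Phi_j^A)_\Gamma}{\det(\Phi_i'',\Phi_j'')_\Gamma}\,\Det_Q^\ast\N_\Gamma ,
$$
where $c_Q=2^{-\zeta_Q(0)}$ and the Gram determinants are formed with the $L^2$ inner products on $M$, $M_\Gamma$ and $\Gamma$.
\end{theorem}

No condition is placed on the metrics near $\Gamma$. The version we prove, Theorem \ref{thm:zero}, also covers nongeneric framings. When the two kernels have different dimensions, the formula depends on how the boundary value of $\dbar_L\Phi$ is scaled. We use the scaling fixed by Green's formula in \cite[\S2.3]{W}, and Remark \ref{rem:scale} gives the formula for every other choice.

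The proof in \cite{W} adapts the method of Forman \cite{Fo} and Burghelea--Friedlander--Kappeler \cite{BFK}. One replaces $D_L$ by $D_L+\lambda$, differentiates in $\lambda$, finds the constant of integration at $\lambda=\infty$, and lets $\lambda\to0$. This is carried out using the symbol of the jump operator $\N(\lambda)$ in the calculus with parameter, the variation formulas and asymptotic theorem of \cite{BFK}, an analytic continuation to justify the cyclicity of a trace, and a perturbation analysis of the small and large eigenvalues of $\N(\lambda)$. We keep the outline but need none of these four ingredients.

The main point is to work with $\N(\lambda)^{-1}$. It is a Laplace transform of heat kernels of the \emph{closed} surface, restricted to $\Gamma\times\Gamma$, and only the \emph{real parts} of these kernels occur. The first order corrections to the flat kernels, which come from the connection and the curvature of $\Gamma$, are purely imaginary. Hence $\N(\lambda)$ is a trace class perturbation of an explicit Fourier multiplier. The one estimate that shows this (Lemma \ref{lem:heat}) both reduces $\Det_Q\N(\lambda)$ to a Fredholm determinant and gives its limit at infinity. The passage to $\lambda=0$ then follows from the multiplicativity of Fredholm determinants. Beyond standard facts on Sobolev spaces and trace ideals, we quote only the elliptic theory and heat expansions stated in Section \ref{sec:bvp}.

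Several ideas are borrowed. The flat multiplier and the cancellation of its diagonal traces appear in \cite{W}. In the scalar case it is classical that the inverse of the jump operator is the single layer operator; see \cite{HSW} for Fredholm determinants of layer operators and \cite{MW} for heat kernel versions of gluing. The cancellation in Lemma \ref{lem:heat} is of the kind familiar from the double layer and Kerzman--Stein kernels \cite{KS}. The resolvent formula of Krein type and its Schatten class estimates are standard (cf.\ \cite{BLL}), and the identity for zero modes is a form of Jacobi's theorem on complementary minors. Kalvin \cite{K} recently fixed a gluing constant by a trace norm estimate, for two scalar laplacians whose metrics agree near the cut. Speciel \cite{Sp} has a different proof of the formula of \cite{BFK}, which assumes a boundary operator of positive order and retains the asymptotic theorem of \cite{BFK}.

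\section{The boundary value problem and heat kernels}\label{sec:bvp}

\subsection{Alvarez boundary conditions}
Spaces of sections carry the real inner product $(\cdot,\cdot)=\real\langle\cdot,\cdot\rangle_{L^2}$. (In \cite{W} it is doubled on both $M$ and $\Gamma$, which does not affect Theorem \ref{thm:main}.) Operators are complexified when convenient. Put $P=\sqrt2\,\dbar_L$, with formal adjoint $P^\dagger$, and
$$
D=D_L=P^\dagger P,\qquad \widetilde D=PP^\dagger .
$$
Smoothness on $M_\Gamma$ always means smoothness up to the boundary.

Let $T$ be the oriented unit tangent of $\Gamma$, and $\nu$ its rotation by $\pi/2$. The side into which $\nu$ points is labeled $+$, and $\delta u=\delta_\Gamma u=u_+-u_-$. Let $e$ be the framing divided by its norm. Along $\Gamma$ we identify a section $u$ with the complex function $u/e$, and an $L$-valued $(0,1)$-form $\psi$ with $\sqrt2\,\psi(T)/e$. Both identifications are isometric, and $Pu$ becomes $(\nabla_T+i\nabla_\nu)u$, where $\nabla$ is the Chern connection. Primes and double primes denote real and imaginary parts. For $u,\psi$ smooth on $M_\Gamma$, Stokes' theorem gives
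\begin{equation}\label{eq:stokes}
(Pu,\psi)-(u,P^\dagger\psi)=\int_\Gamma\delta(u''\psi'-u'\psi'')\,ds .
\end{equation}
On each side of $\Gamma$ define elements of $\Hc=L^2(\Gamma,\R^2)$ by
$$
\bb u=(u'',(Pu)''),\qquad \cc u=((Pu)',u').
$$
These correspond to $\bb''$ and $J\bb'$ in \cite{W}. If $\bb u$ and $\bb v$ have no jump, two applications of \eqref{eq:stokes} give Green's formula
\begin{equation}\label{eq:green}
(Du,v)-(u,Dv)=(\bb u,\delta\cc v)_\Gamma-(\delta\cc u,\bb v)_\Gamma .
\end{equation}

The operator $D^A=D^A_L$ is $D$ on $M_\Gamma$ with the condition $\bb u=0$ on both sides. This is a Dirichlet condition on $u''$ together with a Robin condition on $u'$, and it is symmetric by \eqref{eq:green}. The general theory of such mixed problems \cite[\S1.11]{Gi}, \cite{BG} says that $D^A$ is self-adjoint with discrete spectrum, that its eigensections are smooth, and that its resolvent preserves smoothness on $M_\Gamma$. Moreover, for $H=D^A$, and also for $H=D$ on $M$,
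\begin{equation}\label{eq:trace}
\Tr e^{-tH}=\frac{\area(M)}{2\pi t}+\alpha_Ht^{-1/2}+\beta_H+O(t^{1/2}),\qquad t\to0,
\end{equation}
with constants $\alpha_H,\beta_H$ whose values we do not need. By \eqref{eq:stokes}, $(D^Au,u)=\|Pu\|^2$. So $D^A\ge0$, and its kernel consists of the holomorphic sections on $M_\Gamma$ with real boundary values. For $\lambda>0$ set
$$
R_\lambda=(D+\lambda)^{-1},\qquad R^A_\lambda=(D^A+\lambda)^{-1}.
$$
Both are Hilbert--Schmidt, by \eqref{eq:trace}.

We write $\Sch_p$ for the Schatten classes and $\|\cdot\|_1$ for the trace norm. We use H\"older's inequality for these classes, the identity $\Tr XY=\Tr YX$ when both products are trace class, and the basic properties of the Fredholm determinant \cite{Si}.

\subsection{Heat kernels along the cut}
On the closed surface, $D$ and $\widetilde D$ each differ from the Chern connection laplacian $\nabla^\ast\nabla$ by a function. By \cite[Theorems 2.26 and 2.30]{BGV}, for $0<t\le1$ the heat kernel of each has the form
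\begin{equation}\label{eq:kernel}
(4\pi t)^{-1}e^{-d(x,y)^2/4t}\,a_t(x,y)+\varrho_t(x,y).
\end{equation}
Here $d$ is the distance, $\varrho_t$ is bounded in $C^2$, and $a_t$ is a polynomial in $t$ with smooth coefficients supported as close to the diagonal as we wish. Up to $O(d^2)$, the term $a_0(x,y)$ is parallel transport from $y$ to $x$. For $t\geq1$ the heat kernels are bounded in $C^2$, since the operators are nonnegative.

A Gaussian centered on $\Gamma$ has asymptotically half its mass on each side. So for $u$ smooth on $M_\Gamma$,
\begin{equation}\label{eq:average}
(e^{-tD}u)\big|_\Gamma\longrightarrow\tfrac12(u_++u_-)\quad\text{uniformly as }t\to0,
\end{equation}
and likewise for $\widetilde D$.

Restrict the kernels of $e^{-tD}$, $e^{-t\widetilde D}$ and $Pe^{-tD}$ to $\Gamma\times\Gamma$, regard them as complex functions, and take real parts. Call the resulting operators on $L^2(\Gamma,\R)$, respectively, $k_t$, $\tilde k_t$ and $h_t$. The first two are symmetric. We compare them with
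$$
q_t=(4\pi t)^{-1/2}e^{t\partial^2},
$$
where $\partial$ is the arclength derivative on $\Gamma$.

\begin{lemma}\label{lem:heat}
There is a constant $C$ such that for all $t>0$,
$$
\|k_t-q_t\|_1+\|\tilde k_t-q_t\|_1\le C,\qquad \|h_t-\partial q_t\|_1\le C(1+t^{-1/2}).
$$
\end{lemma}

\begin{proof}
For $0<\varepsilon\le1$, Fourier series show that $(1+\varepsilon\partial)^{-1}$ has Hilbert--Schmidt norm at most $C\varepsilon^{-1/2}$. So the operator with a $C^1$ kernel $k(x,y)$ satisfies
\begin{equation}\label{eq:tracenorm}
\|k\|_1\le C\varepsilon^{-1/2}\bigl(\|k\|_{L^2(\Gamma\times\Gamma)}+\varepsilon\|\partial_xk\|_{L^2(\Gamma\times\Gamma)}\bigr).
\end{equation}
Taking $\varepsilon=1$, we may discard any family of kernels bounded in $C^1$. This disposes of $\varrho_t$ and of the range $t\ge1$.

Let $t\le1$, and let $r$ be the signed arclength from $y$ to a nearby point $x\in\Gamma$. Up to a kernel bounded in $C^2$, the kernel of $q_t$ is $(4\pi t)^{-1}\chi(r)e^{-r^2/4t}$, where $\chi$ is a cutoff equal to $1$ near $0$. In this proof $O(r^l)$ and $O(t)$ mean $r^l$ and $t$ times smooth functions of $(t,x,y)$, and derivatives act on $x$. Near the diagonal of $\Gamma\times\Gamma$,
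$$
d^2=r^2+O(r^4),\qquad \partial_\nu d^2=O(r^2).
$$
Indeed, $d^2/r^2$ is smooth, symmetric and equal to $1$ on the diagonal, so its differential vanishes there. The second relation holds because $d(\cdot,y)^2$ has a critical point at $y$ with Hessian twice the metric, and $\nu\perp T$.

In our unit frames, parallel transport is a complex number of modulus one equal to $1+O(r)$, so its real part is $1+O(r^2)$. Its covariant derivative vanishes on the diagonal. Hence
$$
\real a_t=\chi+O(r^2)+O(t),\qquad \imag a_t=O(r)+O(t),\qquad \nabla a_t=O(r)+O(t).
$$
It follows that
\begin{align*}
\real\bigl(e^{-d^2/4t}a_t\bigr)&=e^{-d^2/4t}\bigl\{\chi+O(r^2)+O(t)\bigr\},\\
\real\bigl((\nabla_T+i\nabla_\nu)(e^{-d^2/4t}a_t)\bigr)&=e^{-d^2/4t}\Bigl\{-\frac{r\chi}{2t}+\frac{O(r^3)}{t}+O(r)+O(t)\Bigr\}.
\end{align*}
Put $\sigma_\theta=r^2+\theta(d^2-r^2)$ for $0\le\theta\le1$. We may assume $\sigma_\theta\ge r^2/2$ on the supports, and we have
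$$
e^{-d^2/4t}-e^{-r^2/4t}=\frac{O(r^4)}{t}\int_0^1e^{-\sigma_\theta/4t}\,d\theta .
$$
Thus each of the three differences in the lemma is a finite sum of kernels $t^{-j}O(r^l)e^{-\sigma_\theta/4t}$, supported near the diagonal, or of their averages in $\theta$. The weight $w=l/2-j$ is at least $0$ for $k_t-q_t$ and $\tilde k_t-q_t$, and at least $-1/2$ for $h_t-\partial q_t$.

Such a kernel, and $\sqrt t$ times its derivative, are bounded by $Ct^we^{-r^2/16t}$, so both have $L^2$ norm at most $Ct^{w+1/4}$. Now \eqref{eq:tracenorm} with $\varepsilon=\sqrt t$ bounds the trace norm by $Ct^w$.
\end{proof}

\subsection{Zeta regularized determinants}
As usual, $\log\Det^\ast H=-\zeta_H'(0)$, where $\zeta_H$ is formed from the nonzero eigenvalues; the asterisk is dropped when $H$ is invertible. Put $m=\dim\ker D$, $n=\dim\ker D^A$, and
$$
F(\lambda)=\log\Det(D+\lambda)-\log\Det(D^A+\lambda).
$$
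By \eqref{eq:trace}, the function $\Theta(t)=\Tr e^{-tD}-\Tr e^{-tD^A}$ has the form $\alpha t^{-1/2}+\beta+O(t^{1/2})$. This holds for all $t>0$, since $\Theta$ is bounded for $t\ge1$. The Mellin formula for the zeta functions gives
$$
F(\lambda)=2\alpha\sqrt{\pi\lambda}+\beta\log\lambda-\int_0^\infty e^{-\lambda t}\bigl(\Theta(t)-\alpha t^{-1/2}-\beta\bigr)\frac{dt}t .
$$
Therefore, with dots denoting derivatives in $\lambda$,
\begin{gather}
\ddot F(\lambda)=-\int_0^\infty te^{-\lambda t}\Theta(t)\,dt=-\Tr\bigl(R_\lambda^2-(R^A_\lambda)^2\bigr),\label{eq:F2}\\
F(\lambda)=2\alpha\sqrt{\pi\lambda}+\beta\log\lambda+o(1),\qquad\lambda\to\infty.\label{eq:Finfty}
\end{gather}
Splitting off the zero eigenvalues gives
\begin{equation}\label{eq:Fzero}
\lim_{\lambda\to0}\lambda^{n-m}e^{F(\lambda)}=\Det^\ast D/\Det^\ast D^A .
\end{equation}

\section{Factorization of the determinant}\label{sec:fact}

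\subsection{The Neumann jump operator and its inverse}
Given $\lambda>0$ and a smooth $f\in\Hc$, there is a unique smooth section $u=\Pc(\lambda)f$ on $M_\Gamma$ with $(D+\lambda)u=0$ and $\bb u=f$ on both sides. It is $v-R^A_\lambda(D+\lambda)v$, for any smooth $v$ with $\bb v=f$. The \emph{Neumann jump operator} is
$$
\N(\lambda)f=\delta\cc\,\Pc(\lambda)f .
$$
Its flat model is $2A(\lambda)$, where
$$
A(\lambda)=\begin{pmatrix}\lambda&-\partial\\ \partial&-1\end{pmatrix}(\lambda-\partial^2)^{-1/2},\qquad
A(\lambda)^{-1}=\begin{pmatrix}1&-\partial\\ \partial&-\lambda\end{pmatrix}(\lambda-\partial^2)^{-1/2}.
$$
By Lemma \ref{lem:heat}, the operator
$$
E(\lambda)=\int_0^\infty e^{-\lambda t}\begin{pmatrix}k_t-q_t&(h_t-\partial q_t)^\ast\\ h_t-\partial q_t&-\lambda(\tilde k_t-q_t)\end{pmatrix}dt
$$
is trace class, and depends smoothly on $\lambda>0$ in trace norm.

\begin{proposition}\label{prop:inverse}
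For $\lambda>0$, $\N(\lambda)$ extends to a bounded invertible self-adjoint operator on $\Hc$, and
$$
\N(\lambda)^{-1}=\tfrac12A(\lambda)^{-1}+E(\lambda).
$$
\end{proposition}

\begin{proof}
Let $f$ be smooth, $u=\Pc(\lambda)f$ and $(\phi_1,\phi_2)=\phi=\N(\lambda)f$. Let $\psi$ be $Pu$ computed on $M_\Gamma$. Then $u''$ and $\psi''$ have no jump, while $\delta\psi'=\phi_1$ and $\delta u'=\phi_2$. Write $i\phi_j\,ds$ for the distribution that sends a test section or form $v$ to $\int_\Gamma\phi_jv''ds$. By \eqref{eq:stokes}, as distributions on $M$,
$$
Pu=\psi+i\phi_2\,ds,\qquad P^\dagger\psi=-\lambda u+i\phi_1\,ds .
$$
Hence
$$
(D+\lambda)u=i\phi_1\,ds+P^\dagger(i\phi_2\,ds),\qquad
(\widetilde D+\lambda)\psi=P(i\phi_1\,ds)-\lambda\,i\phi_2\,ds .
$$
Now set
$$
f_t=e^{-\lambda t}\bigl((e^{-tD}u)'',\,(e^{-t\widetilde D}\psi)''\bigr)\big|_\Gamma .
$$
Then $f_t\to0$ as $t\to\infty$, and $f_t\to f$ as $t\to0$ by \eqref{eq:average}. Since $e^{-t\widetilde D}P=Pe^{-tD}$, $e^{-tD}P^\dagger=(Pe^{-tD})^\ast$ and $\imag(iz)=\real z$, we get
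$$
-\frac{df_t}{dt}=e^{-\lambda t}\begin{pmatrix}k_t&h_t^\ast\\ h_t&-\lambda\tilde k_t\end{pmatrix}\phi .
$$
Integrate in $t$, using $\int_0^\infty e^{-\lambda t}q_t\,dt=\frac12(\lambda-\partial^2)^{-1/2}$. The result is $f=Y\N(\lambda)f$, where $Y=\frac12A(\lambda)^{-1}+E(\lambda)$. So $Y$ has dense range. It is also self-adjoint and Fredholm, and is therefore invertible.
\end{proof}

In particular, $\N(\lambda)-2A(\lambda)=-2\N(\lambda)E(\lambda)A(\lambda)$ is trace class and smooth in trace norm.

Let $V(\lambda)=\bb R_\lambda:L^2(M,L)\to\Hc$. Then
\begin{gather}
\Pc(\lambda)=V(\lambda)^\ast\N(\lambda),\qquad R_\lambda-R_\lambda^A=\Pc(\lambda)V(\lambda),\label{eq:krein}\\
\N(\lambda)-\N(\mu)=(\lambda-\mu)\,\Pc(\mu)^\ast\Pc(\lambda).\label{eq:diff}
\end{gather}
It suffices to check these on smooth data. The first identity is \eqref{eq:green} with $u=\Pc(\lambda)f$ and $v=R_\lambda g$. The second holds because $(R_\lambda-R^A_\lambda)g$ is annihilated by $D+\lambda$ and has boundary data $V(\lambda)g$. The third is \eqref{eq:green} with $u=\Pc(\lambda)f$ and $v=\Pc(\mu)g$.

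By the Sobolev trace theorem, the components $V_1,V_2$ of $V(\lambda)$ map $L^2(M,L)$ boundedly into $H^{3/2}(\Gamma)$ and $H^{1/2}(\Gamma)$. The inclusion $H^\sigma(\Gamma)\subset L^2(\Gamma)$ lies in $\Sch_p$ when $\sigma p>1$. Also, the block $\N_{22}$ of $\N(\lambda)$ differs from $-2(\lambda-\partial^2)^{-1/2}$ by a trace class operator. Thus
\begin{equation}\label{eq:schatten}
V_1\in\Sch_1,\qquad V_2\in\Sch_4,\qquad \N_{22}\in\Sch_2,\qquad \Pc(\lambda)\in\Sch_4 .
\end{equation}

\subsection{Regularized and Fredholm determinants}
Let $Q$ act diagonally on $\Hc$, and let $\zeta_Q(s)=\Tr_\Hc Q^{-s}$, which is regular at $s=0$ \cite{See}. For a bounded invertible self-adjoint operator $X$ on $\Hc$, the determinant of \cite{FG,W} is given by the finite part
$$
\log\Det_QX=\text{f.p.}\,\Tr\bigl(Q^{-s}\log|X|\bigr)\big|_{s=0}.
$$
In particular, $c_Q\Det_QX=\Det_Q(X/2)$.

By a \emph{unimodular multiplier} we mean a bounded invertible operator on $\Hc$ which, on each component of $\Gamma$, multiplies each Fourier coefficient by a $2\times2$ matrix of determinant $\pm1$. These operators form a group containing $A(\lambda)$. Let $\Gc$ be the set of operators $X$ that differ from some unimodular multiplier $A$ by a trace class operator, and put
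$$
\dd(X)=|\det(A^{-1}X)|=|\det(XA^{-1})| .
$$
This does not depend on $A$: for two choices, $\det(A_1^{-1}A_2)$ is a convergent product of signs.

The following properties are inherited from the Fredholm determinant. The function $\dd$ is multiplicative on $\Gc$, and is nonzero exactly on the invertible operators. It is continuous when $A$ varies continuously in norm and $X-A$ in trace norm.

For an operator $Y$ on $\Hc$, write $\tr Y=Y_{11}+Y_{22}$, which is an operator on $L^2(\Gamma)$. If $Y$ is trace class, then $\Tr Y=\Tr(\tr Y)$.

\begin{lemma}\label{lem:det}
If $X\in\Gc$ is invertible and self-adjoint, then $\Det_QX=\dd(X)$.
\end{lemma}

\begin{proof}
The operators $X_\theta=(1-\theta)A^\ast A+\theta X^2$, $0\le\theta\le1$, are positive and invertible, and $X_1-X_0$ is trace class. So
$$
\frac{d}{d\theta}\log X_\theta=\int_0^\infty(X_\theta+x)^{-1}(X_1-X_0)(X_\theta+x)^{-1}dx
$$
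is trace class, with trace $\Tr\bigl(X_\theta^{-1}(X_1-X_0)\bigr)=\frac d{d\theta}\log\det(X_0^{-1}X_\theta)$. Hence $Y=\log X^2-\log A^\ast A$ is trace class, and $\Tr Y=2\log\dd(X)$.

The matrices defining $A^\ast A$ have determinant one, so $\tr\log A^\ast A=0$. As $Q$ acts diagonally, $\Tr(Q^{-s}\log X^2)=\Tr(Q^{-s}Y)$ for $\real s>1$. The right side is holomorphic for $\real s>0$ and tends to $\Tr Y$ as $s\downarrow0$.
\end{proof}

\subsection{The formula with a spectral parameter}

\begin{theorem}\label{thm:lambda}
For every $\lambda>0$,
$$
\frac{\Det(D+\lambda)}{\Det(D^A+\lambda)}=\dd(\N(\lambda)/2)=c_Q\Det_Q\N(\lambda).
$$
\end{theorem}

\begin{proof}
The second equality is Lemma \ref{lem:det}. Put $G(\lambda)=\log\dd(\N(\lambda)/2)$; we must show that $F=G$. We suppress $\lambda$ from the notation.

Differentiating the Fredholm determinant of $\frac12\N A^{-1}$ gives
$$
\dot G=\Tr(\N^{-1}\dot\N-A^{-1}\dot A),
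$$
the operator in parentheses being trace class. The matrices defining $A$ have constant determinant, so $\tr(A^{-1}\dot A)=0$. By \eqref{eq:krein} and \eqref{eq:diff}, $\N^{-1}\dot\N=\N^{-1}\Pc^\ast\Pc=VV^\ast\N$. By \eqref{eq:schatten} and H\"older's inequality, all the products $V_iV_j^\ast\N_{ji}$ and $V_j^\ast\N_{ji}V_i$ are trace class. Therefore
$$
\dot G=\sum_{i,j}\Tr(V_iV_j^\ast\N_{ji})=\sum_{i,j}\Tr(V_j^\ast\N_{ji}V_i)=\Tr(R_\lambda-R^A_\lambda).
$$
The resolvent identity and \eqref{eq:F2} now give $\ddot G=\ddot F$, so $F-G$ is affine in $\lambda$.

Next let $\lambda\to\infty$. The matrix $S=\diag(\lambda^{1/4},\lambda^{-1/4})$ is a unimodular multiplier, and
$$
U=SA^{-1}S=\begin{pmatrix}\sqrt\lambda&-\partial\\ \partial&-\sqrt\lambda\end{pmatrix}(\lambda-\partial^2)^{-1/2}
$$
is orthogonal. By Lemma \ref{lem:heat}, each block of $SES$ has trace norm $O(\lambda^{-1/2})$. So Proposition \ref{prop:inverse} gives
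$$
e^{-G}=\dd(2S\N^{-1}S)=\bigl|\det(I+2U^{-1}SES)\bigr|\longrightarrow1 .
$$
By \eqref{eq:Finfty}, the affine function $F-G$ equals $2\alpha\sqrt{\pi\lambda}+\beta\log\lambda+o(1)$. This is possible only if it vanishes identically.
\end{proof}

\subsection{Zero modes}
Define
\begin{align*}
K&:\ker D\to\Hc, & K\Phi&=\bb\Phi=(\Phi'',0),\\
K_A&:\ker D^A\to\Hc, & K_A\Phi&=\delta\cc\Phi=(0,\delta\Phi).
\end{align*}
Their ranges are orthogonal. Let $\pi_1,\pi_2$ be the orthogonal projections onto them, and put $\pi=I-\pi_1-\pi_2$. A holomorphic section on $M_\Gamma$ without jump is holomorphic on $M$, so both maps have kernel $\ker D\cap\ker D^A$. Hence
$$
\operatorname{rank}\pi_2-\operatorname{rank}\pi_1=n-m,
$$
and the framing is generic exactly when both maps are injective.

\begin{lemma}\label{lem:poles}
As $\lambda\to0$, $\lambda\N(\lambda)^{-1}\to KK^\ast$ in norm, and
$$
B(\lambda)=\N(\lambda)+\lambda^{-1}K_AK_A^\ast
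$$
has a norm limit $B(0)$. Moreover, there is a norm continuous family $A_0(\lambda)$, $0\le\lambda\le1$, of unimodular multipliers such that $B-2A_0$ is trace class and continuous in trace norm on $[0,1]$.
\end{lemma}

\begin{proof}
Write $V=V(1)$ and $\Pc=\Pc(1)$. The definitions give
$$
V(\lambda)=V\bigl(I+(1-\lambda)R_\lambda\bigr),\qquad \Pc(\lambda)=\bigl(I+(1-\lambda)R^A_\lambda\bigr)\Pc .
$$
So by \eqref{eq:krein} and \eqref{eq:diff},
\begin{align*}
\N(\lambda)^{-1}&=\N(1)^{-1}+(1-\lambda)VV^\ast+(1-\lambda)^2\,VR_\lambda V^\ast,\\
\N(\lambda)&=\N(1)-(1-\lambda)\Pc^\ast\Pc-(1-\lambda)^2\,\Pc^\ast R^A_\lambda\Pc .
\end{align*}
We have $V=K$ on $\ker D$, and \eqref{eq:green} shows that $\Pc^\ast=-K_A$ on $\ker D^A$. The pole of each resolvent at $0$ is $\lambda^{-1}$ times the projection onto the kernel. This proves the first assertion.

With its pole removed, $R^A_\lambda$ is continuous in $\Sch_2$ on $[0,1]$, and $\Pc\in\Sch_4$. So $B$ is the sum of an affine function of $\lambda$ and a trace norm continuous function on $[0,1]$.

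Let $A_0(\lambda)$ be the identity on locally constant functions and $A(\lambda)$ on their orthogonal complement. At a frequency $\xi\ne0$, its matrix is
$$
\frac1{|\xi|}\begin{pmatrix}\lambda&-i\xi\\ i\xi&-1\end{pmatrix}+O(\xi^{-2}),
$$
uniformly on $[0,1]$. So $A_0$, and with it $B-2A_0$, is a sum of the same kind. Since $B-2A_0$ is trace class for $\lambda>0$, its affine part has trace class coefficients.
\end{proof}

As in \cite{W}, the operator $\N_\Gamma$ acts on the range of $\pi$ and is given by
$$
\N_\Gamma=\lim_{\lambda\to0}\pi\N(\lambda)\pi=\pi B(0)\pi .
$$
Its determinant is $\Det_Q^\ast\N_\Gamma=\Det_Q\widehat\N$, where $\widehat\N=\pi B(0)\pi+\pi_1+\pi_2$ is the extension by the identity. Note that $\widehat\N/2\in\Gc$ by Lemma \ref{lem:poles}. For a finite matrix, let $\det^\ast$ denote the product of the nonzero eigenvalues.

\begin{theorem}\label{thm:zero}
For every framing, $\N_\Gamma$ is invertible, and
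$$
\frac{\Det^\ast D}{\Det^\ast D^A}=c_Q\,\frac{\det^\ast(K_A^\ast K_A)}{\det^\ast(K^\ast K)}\,\Det_Q^\ast\N_\Gamma .
$$
\end{theorem}

\begin{proof}
Since $\N(\lambda)\pi=B(\lambda)\pi$, we have the identity
\begin{equation}\label{eq:jacobi}
\N(\lambda)\bigl(\N(\lambda)^{-1}\pi_1+\lambda\pi_2+\pi\bigr)=\pi_1+\lambda\N(\lambda)\pi_2+B(\lambda)\pi=:X(\lambda).
\end{equation}
The second factor on the left is a finite rank perturbation of $I$, and is block triangular. By Lemma \ref{lem:poles}, its determinant is
$$
\lambda^{\operatorname{rank}\pi_2}\det\bigl(\pi_1\N(\lambda)^{-1}\big|_{\operatorname{ran}\pi_1}\bigr)
=\lambda^{n-m}\bigl({\det}^\ast(K^\ast K)+o(1)\bigr).
$$
The difference $X(\lambda)-B(\lambda)$ has bounded rank and extends norm continuously to $\lambda=0$. So by the same lemma $\dd(X(\lambda)/2)\to\dd(X(0)/2)$, where
$$
X(0)=\pi_1-K_AK_A^\ast+B(0)\pi=\widehat\N\,\bigl(\pi_1-K_AK_A^\ast+\pi+(I-\pi)B(0)\pi\bigr).
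$$
The last factor is again a block triangular finite rank perturbation of $I$, with determinant $\pm\det^\ast(K_A^\ast K_A)$.

Divide \eqref{eq:jacobi} by $2$, apply $\dd$, and let $\lambda\to0$. By Theorem \ref{thm:lambda} and \eqref{eq:Fzero},
$$
\frac{\Det^\ast D}{\Det^\ast D^A}\;{\det}^\ast(K^\ast K)=\dd(\widehat\N/2)\;{\det}^\ast(K_A^\ast K_A).
$$
The left side is nonzero, so $\widehat\N$ is invertible. Finally, Lemma \ref{lem:det} gives $\dd(\widehat\N/2)=c_Q\Det_Q^\ast\N_\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For a generic framing $K$ and $K_A$ are injective, so
$$
{\det}^\ast(K^\ast K)=\frac{\det(\Phi_i'',\Phi_j'')_\Gamma}{\det(\Phi_i,\Phi_j)},\qquad
{\det}^\ast(K_A^\ast K_A)=\frac{\det(\delta_\Gamma\Phi_i^A,\delta_\Gamma\Phi_j^A)_\Gamma}{\det(\Phi_i^A,\Phi_j^A)} .
$$
Substitute these in Theorem \ref{thm:zero}.
\end{proof}

\begin{remark}\label{rem:scale}
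Suppose $Pu$ is replaced by $\kappa Pu$, $\kappa>0$, in the definitions of $\bb$ and $\cc$. Then $\N(\lambda)$ becomes $S\N(\lambda)S$, where $S=\diag(\kappa^{1/2},\kappa^{-1/2})$, and Theorem \ref{thm:lambda} is unchanged. The new $\widehat\N$ is $S\widehat\N S\,(\kappa^{-1}\pi_1+\kappa\pi_2+\pi)$, so $\Det_Q^\ast\N_\Gamma$ is multiplied by $\kappa^{n-m}$.

Green's formula in \cite[\S2.3]{W}, on which the treatment of zero modes there is based, corresponds to our choice $\kappa=1$. So does the disk example in \cite[\S3.1]{W}. The symbol displayed in \cite[\S3.2]{W} corresponds instead to $\kappa=1/2$, that is, to the boundary value $\dbar_Lu(T)$. With that scaling the right side of Theorem \ref{thm:main} must be multiplied by $2^{n-m}$. The distinction disappears when $m=n$, but genericity does not force this. For example, the trivial bundle on the Riemann sphere, framed by $z$ along the unit circle, has $m=2$ and $n=3$.
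\end{remark}

\end{document}
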